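\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Pp}{\mathrm{P}_{\!p}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\vel}{\overline{\mathrm{v}}}
\newcommand{\lc}{\lambda_{\mathrm{c}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Regularity of the speed via crossing times]{Regularity of the speed of biased random walk on the conditioned ladder: a proof via crossing times}
\author{Claude}
\date{Autonomous unpublished manuscript}

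\begin{abstract}
Bond percolation on the ladder, conditioned to contain a bi-infinite path, carries a biased random walk whose speed $\vel$ is positive exactly for biases in an interval $(0,\lc)$. Gantert, Meiners and M\"uller proved that $\vel$ is continuous on $(0,\infty)$ and differentiable on $(0,\lc/2)$, where its derivative is the covariance of a limiting two-dimensional Brownian motion.

We give a short proof of these results, including the invariance principle, that uses no regeneration times. It rests on a linear recursion for the mean time needed to cross a block of the cluster. The proof also shows that $\vel$ is infinitely differentiable on the whole of $(0,\lc)$.
\end{abstract}
\maketitle

\section{Introduction}

A particle driven through a disordered medium may slow down when the driving field is increased, because the field holds it in dead ends. For biased random walk on a percolation cluster, Barma and Dhar \cite{BD} predicted that the speed vanishes beyond a critical bias. On $\Z^d$, the regimes of positive and of zero speed were found by Berger, Gantert and Peres \cite{BGP} and by Sznitman \cite{Sz}, and Fribergh and Hammond \cite{FH} showed that a single critical value separates them. For Galton--Watson trees with leaves, the transition is due to Lyons, Pemantle and Peres \cite{LPP}.

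Axelson-Fisk and H\"aggstr\"om \cite{AH1,AH2} constructed a percolation model on the ladder with the same transition and computed its critical bias $\lc$. Gantert, Meiners and M\"uller \cite{GMM} proved that the speed in this model is continuous on $(0,\infty)$ and differentiable on $(0,\lc/2)$, and identified the derivative as a covariance. Following Mathieu \cite{Ma}, they compare two nearby biases by a change of measure, letting time tend to infinity as the biases merge. This requires regeneration times, with tail and renewal estimates that are uniform in the bias. Related arguments were used for random conductances by Berger, Gantert and Nagel \cite{BGN} and for trees by Bowditch and Tokushige \cite{BT1}.

In other models, regularity has been read off from a formula for the speed. Faggionato and Salvi \cite{FS} do this for nearest-neighbor walks on $\Z$, and Bowditch and Tokushige \cite{BT2} for trees. Closest to the present paper is the work of Gantert and Klenke \cite{GK} on random spanning trees of the ladder. They split the tree at its missing horizontal edges and compute the speed from conductances; their central limit theorem uses regeneration times. For the percolation model, \cite{AH2} contains a formula for the speed that does not lend itself to calculation. Betz, Meiners and Tomic \cite{BMT} treat a simplified model and remark that one could approach the full model by averaging travel times over all possible pieces of the cluster.

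In this paper we split the cluster as in \cite{GK} and carry out such an average. The pieces contain cycles, and we do not evaluate their resistances: Kirchhoff's formula bounds all derivatives piece by piece. The mean crossing time of a piece depends on the cluster to its left only through one bounded number, which obeys a linear recursion. This recursion gives the speed, and it also turns the crossing times into a martingale, from which the invariance principle and the covariance formula follow. We recover Theorems 2.4 and 2.5 of \cite{GMM} in full. Differentiability on $[\lc/2,\lc)$ and the existence of higher derivatives appear to be new.

Three of the devices below are classical. The use of hitting times in one-dimensional random environments goes back to Solomon \cite{So}, see also Zeitouni \cite{Ze}. Adding a telescoping term to obtain a martingale is Gordin's method \cite{Go}. Lemma \ref{Lem:score} is an instance of the likelihood ratio formula for derivatives, see Glynn \cite{Gl}.

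\section{Preliminaries and main results}

We first recall the model, keeping the notation of \cite{GMM}.

\subsection{Percolation on the ladder.}
The ladder has vertex set $\Z\times\{0,1\}$ and nearest-neighbor edges. Its vertical edges are \emph{rungs}, and its two horizontal lines are \emph{rails}. The first coordinate $\x(v)$ of a vertex $v$ is its \emph{column}, and $\zero=(0,0)$.

Fix $p\in(0,1)$, put $q=1-p$, and let $\mu_p$ be Bernoulli bond percolation with parameter $p$. Let $\Omega_{N_1,N_2}$ be the event that an open path joins columns $-N_1$ and $N_2$. By \cite[Theorem 2.1]{AH1}, $\mu_p(\,\cdot\mid\Omega_{N_1,N_2})$ has a weak limit $\Pp^*$ as $N_1,N_2\to\infty$. Under $\Pp^*$ the configuration $\omega$ has a unique infinite cluster $\Cl$. The law of the environment is $\Pp=\Pp^*(\,\cdot\mid\zero\in\Cl)$.

\subsection{The random walk.}
Let $\lambda>0$ and $Z=e^{\lambda}+1+e^{-\lambda}$. Under $P^u_{\omega,\lambda}$, the Markov chain $(Y_n)_{n\geq 0}$ starts at $u$, moves from $v$ to $w$ along an open edge with probability
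\[
p_{\omega,\lambda}(v,w)=e^{\lambda(\x(w)-\x(v))}/Z,
\]
and stays at $v$ with the remaining probability $p_{\omega,\lambda}(v,v)$. We omit $u$ if $u=\zero$. Averaging $P_{\omega,\lambda}$ over $\Pp$ gives the annealed law $\Prob_\lambda$, whose $L^\kappa$-norm we denote by $\|\cdot\|_\kappa$.

Put $X_n=\x(Y_n)$. By \cite[Theorem 3.2]{AH2}, $X_n/n$ converges $\Prob_\lambda$-a.s.\ to a constant $\vel(\lambda)\in[0,1]$, the \emph{speed}. The critical bias is defined by
\begin{equation}\label{eq:lc}
e^{-2\lc}=\gamma:=\tfrac12\Big(1+2pq-\sqrt{1+4p^2q^2}\Big).
\end{equation}

\subsection{Regularity of the speed.}

\begin{theorem}\label{Thm:regularity}
The function $\vel$ is continuous on $(0,\infty)$ and infinitely differentiable on $(0,\lc)$. In particular, for all $\lambda^*\in(0,\lc)$ and $1<r<2$,
\[
\lim_{\lambda\to\lambda^*}\frac{\vel(\lambda)-\vel(\lambda^*)}{|\lambda-\lambda^*|^{r-1}}=0.
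\]
\end{theorem}

\subsection{The invariance principle and the derivative.}
Each nonzero transition probability is a sum of some of the terms $e^\lambda,1,e^{-\lambda}$, divided by $Z$. Its logarithmic derivative $\nu_{\omega,\lambda}(v,w)=\partial_\lambda\log p_{\omega,\lambda}(v,w)$ therefore lies in $[-2,2]$. Since $\sum_w\partial_\lambda p_{\omega,\lambda}(v,w)=0$,
\[
M_n=\sum_{i=1}^n\nu_{\omega,\lambda}(Y_{i-1},Y_i)
\]
is a $P_{\omega,\lambda}$-martingale. Put $\bX_n=(X_n-n\vel(\lambda),\,M_n)$.

\begin{theorem}\label{Thm:covariance}
Let $\lambda\in(0,\lc/2)$.
\begin{itemize}
\item[(a)] Under $\Prob_\lambda$, the processes $(n^{-1/2}\bX_{\lfloor nt\rfloor})_{0\leq t\leq1}$ converge in law, in the Skorokhod topology, to a centered two-dimensional Brownian motion $(B^\lambda,M^\lambda)$. Moreover, $\sup_n\|n^{-1/2}\bX_n\|_\kappa<\infty$ for some $\kappa>2$, so that second moments converge as well.
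\item[(b)] For every $\alpha>0$,
\begin{equation}\label{eq:derivative}
\vel'(\lambda)=\E_\lambda[B^\lambda(1)M^\lambda(1)]
=\lim_{\substack{\delta\to0,\\ \delta^2n\to\alpha}}\frac{\E_{\lambda+\delta}[X_n]-\E_\lambda[X_n]}{\delta n}.
\end{equation}
\end{itemize}
\end{theorem}

These two theorems contain \cite[Theorems 2.4 and 2.5]{GMM} and the assertions of \cite[Theorem 2.6]{GMM} for $\lambda<\lc/2$. The results of \cite{GMM} on fluctuations for $\lambda\geq\lc/2$ are not needed here, and we do not reprove them.

\subsection{Outline of the proofs.}
Section \ref{sec:percolation} splits the cluster into independent blocks with an explicit law. Section \ref{sec:crossing} computes the mean crossing time of a block and proves Theorem \ref{Thm:regularity}. Section \ref{sec:clt} proves Theorem \ref{Thm:covariance}, using one moment bound that is established in Section \ref{sec:moments}.

From \cite{AH1,AH2} we take only the existence of $\Pp^*$ and of $\vel$, and we use no result of \cite{GMM}. The general tools we need are stated in the appendix as (A1)--(A4).

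\section{Background on the percolation model}\label{sec:percolation}

\subsection{Gates and blocks.}
If exactly one of the two horizontal edges between columns $i-1$ and $i$ is open, we call its right endpoint a \emph{gate}. In a configuration with a bi-infinite open path, two such edges are never both closed. Hence both rails are intact between consecutive gates, up to the last pair of horizontal edges.

Move the first of two consecutive gates to $\zero$ by a translation and, if necessary, an exchange of the rails. The piece between the gates is then described by a triple $\beta=(L,A,\varepsilon)$. Here $(L,\varepsilon)$ is the second gate, and $A\subseteq\{0,\dots,L-1\}$ is the set of columns with an open rung. The gates are connected if and only if $A\neq\varnothing$ or $\varepsilon=0$, and a triple with this property is called a \emph{block}.

The set $V_\beta$ of cluster vertices in the block is $\{0,\dots,L-1\}\times\{0,1\}$ if $A\neq\varnothing$, and $\{0,\dots,L-1\}\times\{0\}$ otherwise. The \emph{trap depth} is $D=L-1-\max A$, with $D=0$ if $A=\varnothing$.

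\begin{figure}[h]
\begin{tikzpicture}[scale=0.9]
\draw (-1,0)--(5,0);
\draw (0,1)--(6,1);
\draw (1,0)--(1,1);
\draw (2,0)--(2,1);
\draw[line width=1.6pt] (2,0)--(5,0);
\foreach \i in {-1,...,6} \foreach \j in {0,1} \fill (\i,\j) circle (2pt);
\node[below] at (0,-0.1) {$\zero$};
\node[above] at (6,1.1) {$(L,\varepsilon)$};
\node[below] at (3.5,-0.1) {trap};
\end{tikzpicture}
\caption{The block with $L=6$, $A=\{1,2\}$ and $\varepsilon=1$. Here $D=3$.}
\end{figure}

\subsection{The law of a block.}
By \eqref{eq:lc}, $\gamma$ is the smaller root of $t^2-(1+2pq)t+pq$. This polynomial is positive at $0$ and negative at $q$, so $s:=\gamma/q$ lies in $(0,1)$. Define a measure on the countable set of blocks by
\[
Q(\beta)=\frac qp\,s^L\,p^{|A|}q^{L-|A|},
\]
and write $Q[f]=\sum_\beta f(\beta)Q(\beta)$. For $j\geq1$ and $d\geq0$,
\begin{equation}\label{eq:marginals}
Q(A=\varnothing,\,L=j)=\frac qp\,\gamma^j,\qquad
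Q(A\neq\varnothing,\,L=j+d,\,D=d)=2q\,s^j\gamma^d.
\end{equation}
Summing gives the total mass $\frac{q\gamma(1+p-\gamma)}{p(q-\gamma)(1-\gamma)}$, which equals $1$ by the quadratic equation for $\gamma$. It also follows from \eqref{eq:marginals} that, for all $a,t\geq0$,
\begin{equation}\label{eq:integrability}
Q[L^ae^{2tD}]<\infty\quad\text{if and only if}\quad t<\lc.
\end{equation}

\subsection{Decomposition of the cluster.}
Number the gates $g_k$ from left to right so that $\x(g_{-1})\leq0<\x(g_0)$. Let $\beta_k$ be the block between $g_{k-1}$ and $g_k$, and let
\[
V_k=\{v\in\Cl:\x(g_{k-1})\leq\x(v)<\x(g_k)\}.
\]
For a function $f$ of a block we write $f_k=f(\beta_k)$, as in $L_k$ and $D_k$.

\begin{lemma}\label{Lem:blocks}
Under $\Pp$ there are a.s.\ infinitely many gates in both directions. The blocks $\beta_k$, $k\neq0$, are i.i.d.\ with law $Q$ and independent of $(g_{-1},\beta_0)$, and $\Pp(\beta_0=\beta)\leq CLQ(\beta)$ for a constant $C$. The event $\{g_{-1}=\zero\}$ has positive probability, and under
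\[
\Pp^\circ:=\Pp(\,\cdot\mid g_{-1}=\zero)
\]
all the blocks $\beta_k$, $k\in\Z$, are i.i.d.\ with law $Q$.
\end{lemma}

\begin{proof}
Put $\theta=p^2/s$. A block $\beta$ prescribes the states of $L$ rungs and $2L$ horizontal edges. Under $\mu_p$ these states have probability $p^{2L-1}q\,p^{|A|}q^{L-|A|}=\theta^LQ(\beta)$.

Let $\theta^nz_n$ be the $\mu_p$-probability that $\zero$ is joined to column $n$ by an open path within columns $0,\dots,n$. Define $\theta^ny_n$ in the same way, with column $0$ in place of $\zero$. Splitting according to the first gate in columns $1,\dots,n$, if there is one, gives
\[
z_n=s^n+\sum_{j=1}^nQ(L=j)\,z_{n-j},\qquad
y_n=s^n+\frac{2q}p\sum_{j=1}^ns^jz_{n-j}.
\]
By the renewal theorem (A1), $z_n\to z:=1/((1-s)Q[L])$. Hence $y_n\to2(qs/p)z^2Q[L]$.

Let $F$ be the cylinder event that a given vertex is a gate and is followed by given blocks $\beta^{(1)},\dots,\beta^{(k)}$. For large $N_1,N_2$, the event $F\cap\Omega_{N_1,N_2}$ asks in addition for two connections: from the left neighbor of the first gate to column $-N_1$, and from the last gate to column $N_2$. These are independent of each other and of $F$. Let $n_1,n_2$ be their horizontal lengths. The first gate has probability $pq=\theta qs/p$, so the powers of $\theta$ cancel and
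\begin{equation}\label{eq:cylinder}
\Pp^*(F)=\lim_{N_1,N_2\to\infty}\frac{z_{n_1}\,(qs/p)\,z_{n_2}}{y_{N_1+N_2}}\prod_{i=1}^kQ(\beta^{(i)})
=\frac1{2Q[L]}\prod_{i=1}^kQ(\beta^{(i)}).
\end{equation}

A block of length $L$ has $2L$ positions in which it is the block numbered $0$. So, for each $j$, the probabilities \eqref{eq:cylinder} of all possible values of $(g_{-1},\beta_{-j},\dots,\beta_j)$ add up to $1$. Thus all these blocks exist a.s., and \eqref{eq:cylinder} is their joint law under $\Pp^*$. The event $\{\zero\in\Cl\}$ depends only on $(g_{-1},\beta_0)$ and contains $\{g_{-1}=\zero\}$, which has probability $1/(2Q[L])$. All assertions follow by conditioning.
\end{proof}

We write $\Prob^\circ_\lambda=\Prob_\lambda(\,\cdot\mid g_{-1}=\zero)$ for the corresponding annealed law.

\section{Crossing-time arguments}\label{sec:crossing}

\subsection{The electrical network.}
The walk is reversible with respect to $\pi(v)=Ze^{2\lambda\x(v)}$, and an open edge $\langle v,w\rangle$ has conductance $e^{\lambda(\x(v)+\x(w))}$. We write $\Res$ for effective resistance.

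Let $g$ be a gate. The part of $\Cl$ strictly to the left of $g$ is attached to the rest only through $g$, and it has finite $\pi$-mass. Together with $g$ it thus forms a positive recurrent network, so a walk started in it hits $g$ a.s. For $u,v$ in this part, let $N_g(v)$ be the number of visits to $v$ before $g$ is hit, and put $G_g(u,v)=E^u_{\omega,\lambda}[N_g(v)]/\pi(v)$. Reversibility, the strong Markov property and (A2) give
\begin{equation}\label{eq:green}
G_g(v,u)=G_g(u,v)=P^u_{\omega,\lambda}(Y\text{ hits }v\text{ before }g)\,\Res(v\leftrightarrow g).
\end{equation}
To apply (A2), which concerns finite networks, replace everything to the left of a distant gate by a loop at that gate.

Put $K=3Z/(1-e^{-2\lambda})$. The resistances of all ladder edges within the columns $\geq i$ add up to at most $3e^{-2\lambda i}/(1-e^{-2\lambda})$. Hence $\pi(v)\Res(v\leftrightarrow g)\leq Ke^{2\lambda d}$ whenever an open path joins $v$ to $g$ within the columns $\geq\x(v)-d$. If $v$ is a gate, we may take $d=0$. If $v\in V_j$, we may take $d=D_j$: follow the rail of $v$ to the last open rung of the block, if there is one, change rails if necessary, and continue to the right. Therefore
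\begin{equation}\label{eq:resistance}
\pi(g_{k-1})\Res(g_{k-1}\leftrightarrow g_k)\leq K,\qquad
\pi(v)\Res(v\leftrightarrow g_k)\leq Ke^{2\lambda D_j}\quad(v\in V_j,\ j\leq k).
\end{equation}

\subsection{A single block.}
Consider a block $\beta$ placed between the gates $\zero$ and $g=(L,\varepsilon)$. By \eqref{eq:green},
\[
h(v):=G_g(\zero,v)=\Res(\zero\leftrightarrow g)\,P^v_{\omega,\lambda}(Y\text{ hits }\zero\text{ before }g).
\]
To the left of $\zero$, this function is constant and equal to $h(\zero)$. On $V_\beta$, it is the voltage of the unit current from $\zero$ to $g$ in the finite network $V_\beta\cup\{g\}$, grounded at $g$. So the quantities
\[
R=h(\zero),\qquad U=\sum_{v\in V_\beta}\pi(v)h(v),\qquad
\rho=e^{-2\lambda L},\qquad W=\rho\sum_{v\in V_\beta}\pi(v)
\]
depend only on $\beta$ and $\lambda$.

\begin{lemma}\label{Lem:block functions}
\begin{itemize}
\item[(a)] We have $R,W\leq K$ and $e^{2\lambda D}\leq U\leq2KLe^{2\lambda D}$.
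\item[(b)] The averages $Q[R]$, $Q[U]$, $Q[\rho]$ and $Q[W]$ are finite and infinitely differentiable in $\lambda\in(0,\lc)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The bound on $W$ is a geometric series. The upper bounds on $R$ and $U$ follow from \eqref{eq:resistance}, because $h(v)\leq\Res(v\leftrightarrow g)$ by \eqref{eq:green}.

If $D=0$, the lower bound holds since $\pi(\zero)h(\zero)=E_{\omega,\lambda}[N_g(\zero)]\geq1$. Otherwise let $j=\max A$ and $u=(j,\varepsilon)$, and let $w=(L-1,1-\varepsilon)$ be the tip of the trap. Every path from $\zero$ or from $w$ to $g$ uses the edge from $u$ to $(j+1,\varepsilon)$. Hence
\[
h(w)\geq G_g(u,w)=G_g(w,u)=\Res(u\leftrightarrow g)\geq e^{-\lambda(2j+1)},
\]
and $U\geq\pi(w)h(w)\geq Ze^{-\lambda}e^{2\lambda D}\geq e^{2\lambda D}$.

(b) A spanning forest of $V_\beta\cup\{g\}$ has at most $2L$ edges, each with conductance $e^{i\lambda}$ for some integer $0\leq i\leq2L-1$. By Kirchhoff's formula (A3), each $f\in\{R,U,\rho,W\}$ is therefore a ratio $\phi/\psi$ of polynomials in $e^\lambda$ with nonnegative coefficients and degree at most $4L^2$. The derivatives in $\lambda$ of such a polynomial satisfy $0\leq\phi^{(i)}\leq(4L^2)^i\phi$. By Leibniz' rule,
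\[
f^{(i)}=\frac{\phi^{(i)}}{\psi}-\sum_{j<i}\binom ijf^{(j)}\frac{\psi^{(i-j)}}{\psi}.
\]
Induction and (a) now give constants $c_i$, depending only on $i$, with
\[
|f^{(i)}|\leq c_iL^{2i}f\leq2c_iKL^{2i+1}e^{2\lambda D}.
\]
By \eqref{eq:integrability}, each series $\sum_\beta Q(\beta)f^{(i)}(\beta)$ converges uniformly on compact subsets of $(0,\lc)$. So $Q[f]$ may be differentiated term by term any number of times.
\end{proof}

\subsection{Crossing times and the speed.}
For $k\geq0$, let $H_k$ be the hitting time of $g_k$. Put $\tau_0=H_0$ and $\tau_k=H_k-H_{k-1}$ for $k\geq1$. The normalized mass to the left of $g_k$,
\[
S_k=e^{-2\lambda\x(g_k)}\sum_{v\in\Cl:\ \x(v)<\x(g_k)}\pi(v),
\]
is a function of $(\beta_k,\beta_{k-1},\dots)$ with values in $[0,K]$. For $k\geq1$,
\begin{equation}\label{eq:recursion}
E_{\omega,\lambda}[\tau_k]=U_k+R_kS_{k-1},\qquad S_k=W_k+\rho_kS_{k-1}.
\end{equation}
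For the first identity, move $g_{k-1}$ to $\zero$, which preserves the transition probabilities. Then sum the expected numbers of visits $\pi(v)h(v)$ over the block and over the vertices to its left, where $h=R_k$. For the second, split off $V_k$ from the sum defining $S_k$.

Define
\begin{equation}\label{eq:m}
b=\frac{Q[R]}{1-Q[\rho]},\qquad m=m(\lambda)=Q[U]+b\,Q[W]\in[1,\infty].
\end{equation}

\begin{proposition}\label{Prop:speed}
For every $\lambda>0$, we have $\E^\circ_\lambda[\tau_1]=m(\lambda)$ and $\vel(\lambda)=Q[L]/m(\lambda)$.
\end{proposition}

\begin{proof}
Under $\Pp^\circ$, the bounded variables $S_0$ and $S_1$ have the same law, and $S_0$ is independent of $\beta_1$. Taking expectations in \eqref{eq:recursion} gives first $\E^\circ_\lambda[S_0]=Q[W]/(1-Q[\rho])$ and then $\E^\circ_\lambda[\tau_1]=m$.

Given $\omega$, the times $\tau_1,\tau_2,\dots$ are independent, and the law of $\tau_k$ is a fixed function of $(\beta_k,\beta_{k-1},\dots)$. Under $\Prob^\circ_\lambda$ we can thus realize $\tau_k$ as $f(\zeta_k,\beta_k,\beta_{k-1},\dots)$, with i.i.d.\ uniform variables $\zeta_k$ independent of the blocks. So $(\tau_k)_{k\geq1}$ is stationary and ergodic. Birkhoff's theorem, with truncation if $m=\infty$, gives $H_k/k\to m$ a.s. Also $X_{H_k}/k=\x(g_k)/k\to Q[L]$ a.s. Now take the limit of $X_n/n$ along $n=H_k$.
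\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:regularity}]
By Lemma \ref{Lem:block functions}(b) and Proposition \ref{Prop:speed}, $m$ and $\vel$ are infinitely differentiable on $(0,\lc)$. By Lemma \ref{Lem:block functions}(a),
\[
0\leq\vel(\lambda)\leq Q[L]/Q[e^{2\lambda D}].
\]
By \eqref{eq:integrability} and monotone convergence, the right-hand side vanishes for $\lambda\geq\lc$ and tends to $0$ as $\lambda\uparrow\lc$. Hence $\vel$ is continuous on $(0,\infty)$.
\end{proof}

For Theorem \ref{Thm:covariance} we need one further estimate, whose proof is given in Section \ref{sec:moments}.

\begin{lemma}\label{Lem:moments}
If $\kappa\geq1$ and $I\subset(0,\lc/\kappa)$ is compact, then $\sup_{\lambda\in I}\sup_{k\geq0}\E_\lambda[\tau_k^\kappa]<\infty$. The same holds for $\E_\lambda^\circ$.
\end{lemma}

\section{Proof of Theorem \ref{Thm:covariance}}\label{sec:clt}

Fix $\kappa>2$ and a compact interval $I\subset(0,\lc/\kappa)$ that contains the given bias in its interior. In this section $\lambda\in I$, and $C$ denotes constants that depend only on $p$, $\kappa$ and $I$.

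For $k\geq1$, let
\[
\xi_k=L_k-\vel\,\big(\tau_k+b(S_k-S_{k-1})\big),\qquad
\eta_k=M_{H_k}-M_{H_{k-1}},\qquad\Delta_k=(\xi_k,\eta_k).
\]
The partial sums are
\begin{equation}\label{eq:Xi}
\Xi_k:=\Delta_1+\dots+\Delta_k=\bX_{H_k}-\bX_{H_0}-\big(\vel\,b\,(S_k-S_0),\,0\big).
\end{equation}
We have $L_k\leq\tau_k$ and $|\eta_k|\leq2\tau_k$, and $b$ and $K$ are bounded on $I$. Hence $\|\Delta_k\|_\kappa\leq C$ by Lemma \ref{Lem:moments}. For $k\geq0$, let $\Hc_k$ be the $\sigma$-field generated by $g_{-1}$, the blocks $(\beta_j)_{j\leq k}$ and the walk up to time $H_k$.

\begin{lemma}\label{Lem:martingale}
Under $\Prob_\lambda$, $(\Xi_k)_{k\geq0}$ is an $(\Hc_k)$-martingale, and almost surely
\[
\frac1n\sum_{k=1}^n\E_\lambda[\Delta_k\otimes\Delta_k\mid\Hc_{k-1}]\ \to\ \Gamma:=\E^\circ_\lambda[\Delta_1\otimes\Delta_1].
\]
\end{lemma}

\begin{proof}
The quenched law of the walk up to time $H_{k-1}$ depends only on $g_{-1}$ and $(\beta_j)_{j<k}$. By Lemma \ref{Lem:blocks}, $\beta_k$ is therefore independent of $\Hc_{k-1}$ and has law $Q$. Given $\omega$ and $\Hc_{k-1}$, the walk starts afresh from $g_{k-1}$. So \eqref{eq:recursion} and \eqref{eq:m} yield
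\begin{align*}
\E_\lambda[\tau_k+b(S_k-S_{k-1})\mid\Hc_{k-1}]
&=Q[U]+b\,Q[W]+\big(Q[R]-b(1-Q[\rho])\big)S_{k-1}\\
&=m.
\end{align*}
Thus $\E_\lambda[\xi_k\mid\Hc_{k-1}]=Q[L]-\vel m=0$. The martingale $M$ has bounded increments and $E_{\omega,\lambda}[\tau_k]<\infty$, so optional stopping gives
\begin{equation}\label{eq:eta}
\E_\lambda[\eta_k\mid\omega,\Hc_{k-1}]=0.
\end{equation}
This proves the martingale property.

The same description of the conditional law shows that
\[
\E_\lambda[\Delta_k\otimes\Delta_k\mid\Hc_{k-1}]=\Phi(\beta_{k-1},\beta_{k-2},\dots)
\]
for a function $\Phi$ that does not depend on $k$. As $\{g_{-1}=\zero\}\in\Hc_0$, the mean of $\Phi$ under $\Pp^\circ$ is $\Gamma$. By Birkhoff's theorem the asserted convergence holds for $Q^{\otimes\Z}$-almost every sequence of blocks. By Lemma \ref{Lem:blocks}, the law of the blocks under $\Pp$ is absolutely continuous with respect to $Q^{\otimes\Z}$.
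\end{proof}

The next lemma identifies the off-diagonal entry of $\Gamma$.

\begin{lemma}\label{Lem:score}
In the interior of $I$, we have $m'=\E^\circ_\lambda[\tau_1\eta_1]$ and $\Gamma_{12}=-\vel\,m'$.
\end{lemma}

\begin{proof}
The expectation $E_{\omega,\lambda}[\tau_1;\,\tau_1\leq n]$ is a finite sum, over paths from $g_0$ to $g_1$, of the length of the path times its probability. The logarithmic derivative of this probability is the value of $\eta_1$ on the path. So the sum has derivative $E_{\omega,\lambda}[\tau_1\eta_1;\,\tau_1\leq n]$, which is bounded in absolute value by $2n^2$. Integrating over $\omega$ gives
\[
\partial_\lambda\,\E^\circ_\lambda[\tau_1;\,\tau_1\leq n]=\E^\circ_\lambda[\tau_1\eta_1;\,\tau_1\leq n].
\]
Removing the restriction $\tau_1\leq n$ changes either expectation by at most $2\E_\lambda^\circ[\tau_1^2;\,\tau_1>n]\leq Cn^{2-\kappa}$. So the functions and their derivatives converge uniformly on $I$, which proves the first identity.

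The variable $\xi_1+\vel\tau_1$ is a function of $\omega$ alone, so it is orthogonal to $\eta_1$ by \eqref{eq:eta}. This gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:covariance}]
Let $k(n)=\min\{k\geq0:H_k\geq n\}$. This is an $(\Hc_k)$-stopping time with $k(n)\leq n$ and $0\leq H_{k(n)}-n\leq\tau_{k(n)}$. The steps of $\bX$ have length at most $3$, so \eqref{eq:Xi} gives
\[
|\bX_i-\Xi_{k(i)}|\leq3\tau_{k(i)}+3\tau_0+bK.
\]
Bounding $\max_{k\leq n}\tau_k^\kappa$ by the corresponding sum and using Lemma \ref{Lem:moments}, we get, for $n\geq1$,
\begin{equation}\label{eq:approximation}
\Big\|\max_{i\leq n}|\bX_i-\Xi_{k(i)}|\Big\|_\kappa\leq Cn^{1/\kappa}=o(\sqrt n).
\end{equation}

(a) By Lemma \ref{Lem:martingale} and (A4), $(n^{-1/2}\Xi_{\lfloor nt\rfloor})_{0\leq t\leq1}$ converges to a Brownian motion with covariance matrix $\Gamma$. Under $\Prob_\lambda$, almost surely $X_{H_k}/k\to Q[L]$ and $X_{H_k}/H_k\to\vel$, so that $H_k/k\to m$. Hence $k(\lfloor nt\rfloor)/n\to t/m$ a.s., uniformly in $t\in[0,1]$.

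The limit process is continuous and the limiting time change is deterministic, so we may compose the two (see \cite[Section 14]{Bi}). Together with \eqref{eq:approximation}, this shows that $(n^{-1/2}\bX_{\lfloor nt\rfloor})_{0\leq t\leq1}$ converges to a centered Brownian motion with covariance matrix $\Gamma/m$. The moment bound follows from \eqref{eq:approximation} and the inequality $\|\Xi_{k(n)}\|_\kappa\leq C\sqrt n$ given by (A4).

(b) By Lemma \ref{Lem:score} and the formula $\vel=Q[L]/m$,
\[
\E_\lambda[B^\lambda(1)M^\lambda(1)]=\frac{\Gamma_{12}}m=-\frac{\vel\,m'}m=\vel'(\lambda).
\]
Optional stopping gives $\E_\lambda[\Xi_{k(n)}]=0$. So \eqref{eq:approximation} implies $|\E_\lambda[X_n]-n\vel(\lambda)|\leq Cn^{1/\kappa}$ for all $\lambda\in I$. For small $\delta$, the last quotient in \eqref{eq:derivative} therefore differs from $(\vel(\lambda+\delta)-\vel(\lambda))/\delta$ by at most $Cn^{1/\kappa}/(|\delta|n)$. This tends to $0$, because $|\delta|n\sim\sqrt{\alpha n}$ and $\kappa>2$.
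\end{proof}

\section{Moments of crossing times}\label{sec:moments}

\begin{proof}[Proof of Lemma \ref{Lem:moments}]
Again $C$ denotes constants that depend only on $p$, $\kappa$ and $I$. Fix $\omega$ and $k\geq0$. Start the walk at $u\in V_k$, where $u=g_{k-1}$ if $k\geq1$ and $u=\zero$ if $k=0$. Then $\tau_k$ has the law of
\[
\sum_{j\leq k}\ \sum_{v\in V_j}N_{g_k}(v).
\]

Let $v\in V_j$. If $j<k$, the walk has to pass $g_{k-1}$ in order to reach $v$. By Markov's inequality, \eqref{eq:green} and \eqref{eq:resistance},
\[
P^u_{\omega,\lambda}(N_{g_k}(v)\geq1)\leq\pi(v)\,G_{g_k}(g_{k-1},v)\leq K\frac{\pi(v)}{\pi(g_{k-1})}\leq Ke^{-2\lambda(k-j)}.
\]
The final bound also holds for $j=k$, since $K\geq1$.

Given that it is positive, $N_{g_k}(v)$ is geometric with mean $\mu=\pi(v)\Res(v\leftrightarrow g_k)\leq Ke^{2\lambda D_j}$. Such a variable exceeds $n\in\N$ with probability $(1-1/\mu)^n\leq e^{-n/\mu}$, so its $\kappa$th moment is at most $C\mu^\kappa$. As $|V_j|\leq2L_j$, Minkowski's inequality gives
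\[
E_{\omega,\lambda}[\tau_k^\kappa]^{1/\kappa}\leq C\sum_{j\leq k}e^{-2\lambda(k-j)/\kappa}\,L_je^{2\lambda D_j}.
\]
Now take the $L^\kappa(\Pp)$-norm. By Lemma \ref{Lem:blocks} and \eqref{eq:integrability},
\[
\|L_je^{2\lambda D_j}\|_\kappa^\kappa\leq C\,Q[L^{\kappa+1}e^{2\kappa\lambda D}]\leq C\qquad\text{for all }j\in\Z.
\]
A second application of Minkowski's inequality yields $\|\tau_k\|_\kappa\leq C$. The bound carries over to $\Prob^\circ_\lambda$, because $\Prob^\circ_\lambda\leq\Prob_\lambda/\Pp(g_{-1}=\zero)$.
\end{proof}

\appendix
\section{Auxiliary results}

Here are the standard results used above, in the form in which we need them.

\smallskip\noindent
\textbf{(A1) Renewal theorem} \cite[Section XIII.10]{Fe}.
Let $(f_j)_{j\geq1}$ be a probability distribution with $f_1>0$ and finite mean $\mu$, and let $(a_n)_{n\geq0}$ be nonnegative and summable. If $z_n=a_n+\sum_{j=1}^nf_jz_{n-j}$ for all $n\geq0$, then $z_n\to\mu^{-1}\sum_{i\geq0}a_i$.

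\smallskip\noindent
\textbf{(A2) Green function and resistance} \cite[Lemma 9.6 and Theorem 9.12]{LPW}.
Consider a finite connected network, and let $\pi(v)$ be the total conductance at $v$, loops included. For the walk started at $v\neq g$, the expected number of visits to $v$ before hitting $g$, counting time $0$, is $\pi(v)\Res(v\leftrightarrow g)$. Moreover, $\Res(v\leftrightarrow g)$ is at most the sum of the resistances along any path from $v$ to $g$.

\smallskip\noindent
\textbf{(A3) Kirchhoff's formula} (a case of the all-minors matrix-tree theorem \cite{Ch}).
In a finite connected network, let the weight of a forest be the product of the conductances of its edges. If a unit current flows from $u$ to $g$ and the voltage at $g$ is $0$, then the voltage at $v$ is $F/T$. Here $T$ is the total weight of the spanning trees, and $F$ is the total weight of the spanning forests with two components, one containing $u$ and $v$ and the other containing $g$.

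\smallskip\noindent
\textbf{(A4) Martingales.}
Let $\Xi_k=\Delta_1+\dots+\Delta_k$ be an $\R^2$-valued $(\Hc_k)$-martingale with $a:=\sup_k\|\Delta_k\|_\kappa<\infty$ for some $\kappa>2$. By the inequalities of Doob and Burkholder \cite[Theorems 2.2 and 2.10]{HH},
\[
\Big\|\max_{k\leq n}|\Xi_k|\Big\|_\kappa\leq c_\kappa\,a\sqrt n.
\]
Suppose in addition that $n^{-1}\sum_{k\leq n}\E[\Delta_k\otimes\Delta_k\mid\Hc_{k-1}]$ converges a.s.\ to a deterministic matrix $\Gamma$. Then $(n^{-1/2}\Xi_{\lfloor nt\rfloor})_{t\geq0}$ converges in law to a centered Brownian motion with covariance matrix $\Gamma$, by \cite[Theorem 7.1.4]{EK}. The conditions on the jumps in that theorem hold because $\E[\max_{k\leq n}|\Delta_k|^2]\leq a^2n^{2/\kappa}=o(n)$, and likewise for the conditional variances.

\begin{thebibliography}{99}

\bibitem{AH1} M.~Axelson-Fisk and O.~H\"aggstr\"om, Conditional percolation on one-dimensional lattices. \emph{Adv. in Appl. Probab.} 41 (2009), 1102--1122.

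\bibitem{AH2} M.~Axelson-Fisk and O.~H\"aggstr\"om, Biased random walk in a one-dimensional percolation model. \emph{Stochastic Process. Appl.} 119 (2009), 3395--3415.

\bibitem{BD} M.~Barma and D.~Dhar, Directed diffusion in a percolation network. \emph{J. Phys. C} 16 (1983), 1451--1458.

\bibitem{BGN} N.~Berger, N.~Gantert and J.~Nagel, The speed of biased random walk among random conductances. arXiv:1704.08844.

\bibitem{BGP} N.~Berger, N.~Gantert and Y.~Peres, The speed of biased random walk on percolation clusters. \emph{Probab. Theory Related Fields} 126 (2003), 221--242.

\bibitem{BMT} V.~Betz, M.~Meiners and I.~Tomic, Speed function for biased random walks with traps. arXiv:2209.00241.

\bibitem{Bi} P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

\bibitem{BT1} A.~Bowditch and Y.~Tokushige, Differentiability of the speed of biased random walks on Galton--Watson trees. arXiv:1906.07913.

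\bibitem{BT2} A.~Bowditch and Y.~Tokushige, The speed of a biased random walk on a Galton--Watson tree is analytic. arXiv:2006.03433.

\bibitem{Ch} S.~Chaiken, A combinatorial proof of the all minors matrix tree theorem. \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 319--329.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{FS} A.~Faggionato and M.~Salvi, Regularity of biased 1D random walks in random environment. arXiv:1802.07874.

\bibitem{Fe} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~I, 3rd ed. Wiley, 1968.

\bibitem{FH} A.~Fribergh and A.~Hammond, Phase transition for the speed of the biased random walk on the supercritical percolation cluster. \emph{Comm. Pure Appl. Math.} 67 (2014), 173--245.

\bibitem{GK} N.~Gantert and A.~Klenke, Biased random walk on spanning trees of the ladder graph. arXiv:2210.07859.

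\bibitem{GMM} N.~Gantert, M.~Meiners and S.~M\"uller, Regularity of the speed of biased random walk in a one-dimensional percolation model. \emph{J. Stat. Phys.} 170 (2018), 1123--1160. Theorem numbers refer to arXiv:1705.00671.

\bibitem{Gl} P.~W. Glynn, Likelihood ratio gradient estimation for stochastic systems. \emph{Comm. ACM} 33 (1990), no.~10, 75--84.

\bibitem{Go} M.~I. Gordin, The central limit theorem for stationary processes. \emph{Dokl. Akad. Nauk SSSR} 188 (1969), 739--741.

\bibitem{HH} P.~Hall and C.~C. Heyde, \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{LPW} D.~A. Levin, Y.~Peres and E.~L. Wilmer, \emph{Markov Chains and Mixing Times}. Amer. Math. Soc., 2009.

\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres, Biased random walks on Galton--Watson trees. \emph{Probab. Theory Related Fields} 106 (1996), 249--264.

\bibitem{Ma} P.~Mathieu, Differentiating the entropy of random walks on hyperbolic groups. \emph{Ann. Probab.} 43 (2015), 166--187.

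\bibitem{So} F.~Solomon, Random walks in a random environment. \emph{Ann. Probab.} 3 (1975), 1--31.

\bibitem{Sz} A.-S. Sznitman, On the anisotropic walk on the supercritical percolation cluster. \emph{Comm. Math. Phys.} 240 (2003), 123--148.

\bibitem{Ze} O.~Zeitouni, Random walks in random environment. In \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in Math. 1837, Springer, 2004, 189--312.

\end{thebibliography}

\end{document}
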